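\documentclass[oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator\im{im}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\Real{Re}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\U}{\mathcal{U}}
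\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\MF}{\mathsf{MF}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\tH}{{\tilde H}}
\newcommand{\hH}{{\hat H}}
\newcommand{\ot}{\otimes}
\newcommand{\tri}[1]{\langle #1\rangle}

\begin{document}

\title[Casimir elements, Dirac operators, and Dirac cohomology]{Casimir elements, Dirac operators, and \\ Dirac cohomology as an equivalence of categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a filtered deformation of a smash product $S(V)\rtimes H$, where $H$ is a cocommutative Hopf algebra and the commutators of elements of $V$ are arbitrary terms of lower order. We prove that $A$ has a Dirac operator with a Parthasarathy formula as soon as it has a Casimir element, that this operator is unique up to conjugation, and that it satisfies Vogan's conjecture. We then determine what Dirac cohomology measures. When $H$ comes from a reductive group, Dirac cohomology is an equivalence from the category of matrix factorizations of the Casimir element to a semisimple category of representations of the pin cover. In particular, the Dirac cohomology of a module vanishes if and only if the module has finite projective dimension among the modules with the same Casimir eigenvalue. We deduce a converse of Vogan's conjecture, construct Dirac operators for truncated Yangians and other finite $W$-algebras, and prove Vogan's conjecture for every Hopf--Hecke algebra with a faithful module $V$. We also exhibit a non-standard Hopf--Hecke algebra, which answers a question of Flake and Sahi.
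\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

For a real reductive group with complexified Cartan decomposition $\g=\kk\oplus\mathfrak p$, Parthasarathy (\cite{Pa}) found an element $D$ of $\U(\g)\ot C(\mathfrak p)$ whose square is, up to a constant, the difference of the Casimir elements of $\g$ and $\kk$. It acts on $M\ot S$ for every Harish-Chandra module $M$, where $S$ is a spin module. Vogan (\cite{Vo}) introduced the Dirac cohomology
\[ H^D(M):=\ker D/(\ker D\cap\im D) \]
and conjectured that it determines the infinitesimal character of $M$ whenever it is non-zero. Huang and Pand\v{z}i\'c proved this in \cite{HP1}. The same pattern has since appeared for Kostant's cubic Dirac operator (\cite{Ko1,Ko2,AM}), for graded affine Hecke algebras (\cite{BCT}), for Drinfeld Hecke algebras (\cite{Ci2}), and recently for Cartan motion groups (\cite{AS}). In each case the operator is written down explicitly and its square is computed.

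Flake (\cite{Fl}) proposed a common framework. A \emph{Hopf--Hecke algebra} is a PBW deformation of $S(V)\rtimes H$ with relations $[v,w]=\kappa(v,w)\in H$, where $H$ is a cocommutative Hopf algebra and $V$ is an orthogonal $H$-module. It is a \emph{Barbasch--Sahi algebra} if $D^2$ has the shape of Parthasarathy's formula, and in that case Vogan's conjecture holds. Flake and Sahi (\cite{FS}) showed that the infinitesimal Cherednik algebras of $\mathsf{GL}_n$ (\cite{EGG}) are of this kind. They also pointed out two limits of the framework: it does not contain the cubic Dirac operator, and not every Hopf--Hecke algebra is a Barbasch--Sahi algebra.

This paper addresses two questions that lie behind these works. Which algebras have a Dirac operator? And what does Dirac cohomology measure? Vogan's conjecture gives only a necessary condition for its non-vanishing.

For the first question we allow the generators in $V$ to have different degrees, and their commutators to be arbitrary expressions of lower degree. We call the resulting algebras \emph{filtered Hopf--Hecke algebras}. A \emph{Casimir element} is a central element whose leading term is a polynomial in $V$ that starts with a non-degenerate quadratic form $\sum_i v_iv^i$. We write $C$ for the Clifford algebra of $V$ and $\tH\subset H\ot C$ for the diagonally embedded pin cover of $H$.

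\begin{thmA}
Let $A$ be a filtered Hopf--Hecke algebra with a Casimir element $\Omega$. There is an odd element $D\in A\ot C$ with leading term $\sum_i v_i\ot v^i$ which supercommutes with $\tH$ and satisfies
\[ D^2=\Omega-\beta \]
for a central element $\beta$ of $\tH$. The element $\beta$ is unique and $D$ is unique up to conjugation. There is an algebra map $\zeta\colon Z(A)\to Z(\tH)$ such that every $z\in Z(A)$ acts on the Dirac cohomology of every $A$-module as $\zeta(z)$.
\end{thmA}

Such a formula for $D^2$ clearly forces the existence of a Casimir element, so the hypothesis cannot be weakened. The proof is an obstruction argument which does not use the relations of $A$. In particular, it produces Kostant's cubic term without any computation.

For the second question, assume that $H$ comes from a reductive group $K$, which may be finite. Let $\cM_c$ be the category of finitely generated $(A,K)$-modules on which $\Omega$ acts by a scalar $c$. Let $\cT_c$ be the semisimple category of finite-dimensional $\ZZ_2$-graded representations of the pin cover on which $\beta$ acts by $c$, and let $\Pi$ be its parity shift. (If $\dim V$ is odd, the objects of $\cT_c$ carry one additional Clifford generator; see Section \ref{sec-fact}.) The following is our main result.

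\begin{thmB}
Dirac cohomology is an equivalence from the homotopy category of matrix factorizations of $\Omega-c$ to $\cT_c$. For all $M,M'\in\cM_c$ and all $n>\dim V$,
\[ \Ext^n_{\cM_c}(M,M')\cong\Hom_{\cT_c}\big(H^D(M),\Pi^nH^D(M')\big)\ . \]
In particular, $H^D(M)=0$ if and only if $M$ has finite projective dimension in $\cM_c$.
\end{thmB}

Thus Dirac cohomology is the Tate cohomology of the level set of the Casimir element, and its non-vanishing can be read off from the abelian category $\cM_c$ alone. To our knowledge this is new even for real reductive groups and for graded affine Hecke algebras. The two theorems have the following consequences.
\begin{itemize}
\item Dirac cohomology gives a lower bound for the ordinary $\Ext$-groups, for instance for $(\g,K)$-cohomology, with no unitarity assumption. It determines the block of a simple module, and not only its central character (Corollary \ref{cor-ext}).
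\item Under a finiteness condition, every central character permitted by Vogan's conjecture belongs to a simple module with non-zero Dirac cohomology (Corollary \ref{cor-converse}). For graded affine Hecke algebras with arbitrary real parameters, every spin representation of the Weyl group occurs in the Dirac cohomology of a tempered module (Theorem \ref{thm-hecke}).
\item There are Dirac operators for the finite $W$-algebras of all rectangular nilpotent elements in classical Lie algebras, and for several other families (Theorem \ref{thm-W}).
\item Vogan's conjecture holds for every Hopf--Hecke algebra with a faithful module $V$, whether or not it is a Barbasch--Sahi algebra (Theorem \ref{thm-all}).
\end{itemize}
We also settle the question in \cite{FS} whether non-standard Hopf--Hecke algebras exist (Proposition \ref{prop-nonstandard}). Our construction of $D$ is a finite recursion and not a closed formula, and we do not obtain Dirac operators for all finite $W$-algebras.

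Several ideas below are borrowed. The use of the Koszul complex in Theorem A is due to Huang and Pand\v{z}i\'c (\cite{HP1}); the new point is that it also constructs $D$. Matrix factorizations are due to Eisenbud (\cite{Ei}), and their relation to Tate cohomology and singularity categories to Buchweitz and Orlov (\cite{Bu,Or}). The commutative model for Theorem B is the description of matrix factorizations of a quadric by Clifford modules (\cite{BEH,Kn}), which was extended to graded noncommutative quadrics in \cite{SV,HY}. Freed and Teleman (\cite{FT}) interpreted families of Dirac operators for compact groups and loop groups as matrix factorizations. Versions of Dirac induction appear in \cite{PR,COT}, and the Euler characteristic of $\Ext$-groups is related to the Dirac index in \cite{COT,Re}. For the formalism of curved complexes see \cite{Po}.

\medskip

\textbf{Organization of this paper.} Filtered Hopf--Hecke algebras, their pin covers and the Koszul complex are introduced in Section \ref{sec-alg}. Theorem A is proved in Section \ref{sec-Dirac}. Theorem B and its general consequences are proved in Section \ref{sec-equiv}. Finite $W$-algebras, graded affine Hecke algebras and Hopf--Hecke algebras are treated in Section \ref{sec-examples}.

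\section{Filtered Hopf--Hecke algebras}\label{sec-alg}

We work over $\CC$ and fix a cocommutative Hopf algebra $H$. By the structure theorem (\cite[Sec.~5.6]{Mo}), $H=\U(\h)\rtimes\CC\Gamma$ for a Lie algebra $\h$ and a group $\Gamma$. In a $\ZZ_2$-graded algebra, $|a|$ is the parity of $a$, the bracket is the supercommutator, and $Z(\cdot)$ is the supercenter. The word \emph{degree} refers to gradings and filtrations indexed by $\frac14\ZZ$. Filtrations are increasing, exhaustive and bounded below. The \emph{symbol} of an element of $F_j$ is its class in $F_j/F_{<j}$.

\subsection{Casimir elements}

\begin{defn}
Let $V=\bigoplus_{i\geq1}V_i$ be a non-zero finite-dimensional $\ZZ$-graded $H$-module. A \emph{filtered Hopf--Hecke algebra} is an algebra $A$ together with
\begin{itemize}
\item an algebra filtration $H=F_0A\subset F_1A\subset\cdots$,
\item an isomorphism of graded algebras $\gr A\cong S(V)\rtimes H$ which is the identity on $H$,
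\item a lift $V\to A$ of the inclusion $V\subset\gr A$, with $V_i$ mapping to $F_iA$, which is $H$-linear for the adjoint action on $A$.
\end{itemize}
\end{defn}

Symmetrizing products of lifted vectors gives a linear bijection
\[ \sigma\colon S(V)\rtimes H\to A\ ,\qquad w_1\cdots w_k\,h\mapsto\frac1{k!}\sum_{s\in S_k}w_{s(1)}\cdots w_{s(k)}\,h\ , \]
which is filtered and induces the identity on $\gr A$. Since $H$ is cocommutative, $\sigma$ is a map of $H$-bimodules.

\begin{defn}
A \emph{Casimir element} of degree $2\ell$ is a central element $\Omega\in F_{2\ell}A$ whose symbol lies in $q+S^{\geq3}(V)\subset S(V)$ for a non-degenerate $q\in S^2(V)$.
\end{defn}

The symbol of $\Omega$ is central in $\gr A$, so it is $H$-invariant. Hence $q$ defines an invariant non-degenerate symmetric form $\tri{\cdot,\cdot}$ on $V$, which pairs $V_i$ with $V_{2\ell-i}$. We choose homogeneous dual bases $(v_i)$, $(v^i)$, so that $q=\sum_iv_iv^i$. For $v\in V$, let $\partial_v$ be the derivation of $S(V)$ extending $\tri{v,\cdot}$.

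\begin{expl}\label{expl-basic}
(a) A Hopf--Hecke algebra is a filtered Hopf--Hecke algebra with $V=V_1$. In a Barbasch--Sahi algebra, the central summand of $D^2$ is a Casimir element. For infinitesimal Cherednik algebras it is a multiple of the element $t_1'$ of \cite{DT}.

(b) Let $\g$ be a finite-dimensional Lie algebra with a non-degenerate invariant symmetric form, and let $\h$ be a subalgebra on which the form is non-degenerate. Then $A=\U(\g)$ is a filtered Hopf--Hecke algebra with $H=\U(\h)$ and $V=V_1=\h^\perp$, and the usual Casimir element is one in our sense.
\end{expl}

The next statement is a graded version of the Morse lemma.

\begin{lem}\label{lem-Morse}
After composing $\gr A\cong S(V)\rtimes H$ with a graded $H$-linear automorphism of the algebra $S(V)$, the symbol of $\Omega$ equals $q$.
\end{lem}

\begin{proof}
Suppose the symbol lies in $q+f_k+S^{>k}(V)$ with $f_k\in S^k(V)$ and $k\geq3$. The substitution $v\mapsto v-\frac1{2k}\partial_vf_k$ is $H$-linear and preserves degrees. It is unipotent on each graded piece of $S(V)$, so it is an automorphism. Since $\sum_iv_i\partial_{v^i}f_k=kf_k$, it sends the symbol into $q+S^{>k}(V)$. The process ends because $S^k(V)$ has no elements of degree $2\ell$ for $k>2\ell$. The new copy of $V$ in $\gr A$ is lifted to $A$ by $\sigma$.
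\end{proof}

From now on we assume that the symbol of $\Omega$ is $q$.

\subsection{The pin cover and the Koszul complex}

Let $C$ be the Clifford algebra, with odd generators $\gamma(v)$ for $v\in V$ and relations $[\gamma(v),\gamma(w)]=2\tri{v,w}$. For $x\in\so(V)$, let $\gamma(x)$ be the bivector with $[\gamma(x),\gamma(v)]=\gamma(xv)$. Every $g\in\mathsf O(V)$ has two lifts $\pm\tilde g\in\mathsf{Pin}(V)\subset C$. They are odd exactly if $\det g=-1$, and $\tilde g\gamma(v)\tilde g^{-1}=\det(g)\gamma(gv)$.

We grade $C$ by giving $\gamma(V_i)$ the degree $i-\ell$. This is the eigenspace decomposition of $[\gamma(\theta),\cdot]$, where $\theta\in\so(V)$ acts on $V_i$ by $i-\ell$. Put $\cA:=A\ot C$, with the parity of $C$ and the filtration by total degree. This filtration is bounded below, because $C$ is finite-dimensional. We extend $\sigma$ to an isomorphism of $(H\ot C)$-bimodules $\gr\cA\to\cA$.

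\begin{defn}
Let $\tH\subset H\ot C$ be the subalgebra generated by the elements
\[ x_\Delta:=x\ot1+1\ot\gamma(x)\quad(x\in\h)\ ,\qquad g_\Delta:=g\ot\tilde g\quad(g\in\Gamma)\ . \]
Let $\cE\subset\cA$ be the supercentralizer of $\tH$.
\end{defn}

Thus $\tH$ is the diagonal image of the pin cover of \cite{Fl}. It lies in degree $0$, since $H$ commutes with $\theta$. The algebra $\cE$ contains $Z(A)$ and $Z(\tH)$.

\begin{lem}\label{lem-pin}
The multiplication map $C\ot\tH\to H\ot C$ is bijective, and $Z(\tH)$ is purely even.
\end{lem}

\begin{proof}
The map $x\mapsto x_\Delta$ extends to $\U(\h)$, and $\tH$ is spanned by the products $u_\Delta g_\Delta$, where $u$ runs over a PBW basis and $g$ over $\Gamma$. As $u_\Delta=u\ot1$ up to terms of lower PBW degree and $\tilde g$ is invertible, these products form a basis of $H\ot C$ over $C$.

Let $\eta=\sum_g(u_g)_\Delta g_\Delta$ be odd and supercentral, and suppose $u_g\neq0$. Then $\det g=-1$. Commuting $\eta$ with $x_\Delta$ gives $xu_g=u_g\,g(x)$. The leading terms in $S(\h)$ show that $g(x)=x$ for all $x\in\h$. Anticommuting $\eta$ with $g_\Delta$ now gives $u_g=-u_g$, a contradiction.
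\end{proof}

\begin{defn}
Let $D_0:=\sum_iv_i\ot\gamma(v^i)\in\gr\cA$ and $d_0:=[D_0,\cdot]$.
\end{defn}

The element $D_0$ is odd of degree $\ell$ and supercommutes with $\tH$. Its square is the central element $q$, so $d_0^2=0$. Put $B:=S(V)\ot C$. By Lemma \ref{lem-pin}, multiplication identifies $\gr\cA$ with $B\ot\tH$, and $d_0(bh)=d_0(b)h$ for $b\in B$, $h\in\tH$.

\begin{lem}\label{lem-Koszul}
There are a projection $\pi\colon\gr\cA\to\tH$ of degree $0$ and an odd operator $k$ on $\gr\cA$ of degree $-\ell$ such that
\[ d_0k+kd_0=1-\pi\ ,\qquad \pi d_0=0\ . \]
Both are maps of $\tH$-bimodules in the super sense, so they preserve the supercentralizer of $\tH$.
\end{lem}

\begin{proof}
Identify $C$ with $\Lambda(V)$ by antisymmetrization. Then left multiplication by $\gamma(v)$ is $\varepsilon(v)+\iota(v)$, the sum of exterior multiplication and contraction, and $[\gamma(v),\cdot]=2\iota(v)$. So $d_0=2\sum_iv_i\ot\iota(v^i)$ is the Koszul differential on $B$. Its anticommutator with $k':=\frac12\sum_i\partial_{v^i}\ot\varepsilon(v_i)$ acts on $S^a(V)\ot\Lambda^b(V)$ by $a+b$. Let $k$ be $k'/(a+b)$ on this space, with $k(1)=0$, and let $\pi$ be the projection of $B$ to the constants. Extend both maps right $\tH$-linearly. They are $\mathsf O(V)$-equivariant on $B$. Left linearity therefore follows from the relations $x_\Delta b=bx_\Delta+x\cdot b$ and $g_\Delta b=\det(g)^{|b|}(g\cdot b)g_\Delta$.
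\end{proof}

\section{The Dirac operator and Vogan's conjecture}\label{sec-Dirac}

In this section $A$ is a filtered Hopf--Hecke algebra with a Casimir element $\Omega$. No condition is imposed on $H$.

\subsection{Existence and uniqueness}

\begin{lem}\label{lem-step}
Let $D\in F_\ell\cE$ be odd with symbol $D_0$. Let $y\in F_j\cE$ be of pure parity, and assume that its symbol $y_0$ satisfies $d_0y_0=0$. Then
\[ y=h+[D,a]+y' \]
with $h\in Z(\tH)$, $a\in F_{j-\ell}\cE$ and $y'\in F_{<j}\cE$. Here $h$ and $y'$ have the parity of $y$, and $a$ has the opposite parity.
\end{lem}

\begin{proof}
By Lemma \ref{lem-Koszul}, $y_0=\pi(y_0)+d_0k(y_0)$, and both $\pi(y_0)$ and $k(y_0)$ supercommute with $\tH$. Take $h:=\pi(y_0)$ and $a:=\sigma(k(y_0))$. Then $a\in\cE$, because $\sigma$ is a bimodule map.
\end{proof}

\begin{thm}\label{thm-exist}
There are an odd element $D\in F_\ell\cE$ with symbol $D_0$ and an element $\beta\in Z(\tH)$ such that
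\begin{equation}\label{eq-square} D^2=\Omega-\beta\ .\end{equation}
If $(D',\beta')$ is another such pair, then $\beta'=\beta$ and $D'=u^{-1}Du$ for an even element $u\in1+F_{<0}\cE$.
\end{thm}

\begin{proof}
For any odd $D\in F_\ell\cE$ with symbol $D_0$ and any $\beta\in Z(\tH)$, consider the error
\[ E:=D^2-\Omega+\beta\in\cE\ . \]
It is even, and it lies in $F_j$ for some $j<2\ell$, because $D_0^2=q$. Each of its three summands commutes with $D$, so its symbol is a $d_0$-cycle. Write $E=h+[D,a]+E'$ as in Lemma \ref{lem-step}. The element $D-a$ still has symbol $D_0$, and the error of the pair $(D-a,\beta-h)$ is $E'+a^2$. This lies in $F_{<j}$, since $2(j-\ell)<j$. Starting from $(\sigma(D_0),0)$, we reach $E=0$ after finitely many steps.

For uniqueness, suppose $y:=D'-D$ is non-zero, with non-zero symbol $y_0$ of degree $j<\ell$. We have
\[ [D,y]+y^2=\beta-\beta'\ . \]
The left-hand side lies in $F_{j+\ell}$ and has symbol $d_0y_0$. The right-hand side lies in $\tH$, so $d_0y_0\in\tH$. Since $\pi d_0=0$, we get $d_0y_0=0$. As $y$ is odd and $Z(\tH)$ is even, Lemma \ref{lem-step} gives $y\equiv[D,a]$ modulo $F_{<j}$, with $a\in F_{j-\ell}\cE$ even. The algebra $F_{<0}\cE$ is nilpotent, so $u:=1+a$ is invertible. Now $(u^{-1}Du,\beta)$ is again a solution, and $D'-u^{-1}Du\in F_{<j}$. After finitely many such conjugations we have $D=D'$, and then $\beta=\beta'$.
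\end{proof}

\begin{defn}
We fix $D$ as in Theorem \ref{thm-exist} and call it the \emph{Dirac operator}. For an $A$-module $M$ and a $C$-module $S$, the \emph{Dirac cohomology} is the $\tH$-module $H^D(M):=\ker D/(\ker D\cap\im D)$, where $D$ acts on $M\ot S$.
\end{defn}

\begin{rem}\label{rem-unique}
If $V=V_1$, then $F_{<0}\cA=0$ and $D$ is unique. In Example \ref{expl-basic}(b) it is therefore Kostant's cubic Dirac operator. For a Hopf--Hecke algebra with a Casimir element, it is the element $\sum_iv_i\ot\gamma(v^i)$ used in \cite{Fl,FS}. Indeed, consider the automorphism of $\cA$ that fixes $H$ and changes the sign of both copies of $V$. It fixes $\sum_iv_i\ot\gamma(v^i)$ and $\Omega$, since $\Omega-\sum_iv_iv^i$ lies in $H$. (A component of $\Omega$ in $V\cdot H$ would itself be central, and may be discarded.) By uniqueness it fixes $D$. So it fixes the difference of the two operators, which is an odd element of $H\ot C$ and must vanish.
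\end{rem}

\subsection{Vogan's conjecture}

By \eqref{eq-square}, $D^2$ is central in $\cE$. So $d:=[D,\cdot]$ is a differential on $\cE$.

\begin{thm}\label{thm-Vogan}
We have $\ker d=Z(\tH)\oplus\im d$. Hence there is a unique algebra map $\zeta\colon Z(A)\to Z(\tH)$ such that for every $z\in Z(A)$,
\[ z=\zeta(z)+Da+aD\qquad\text{for some odd }a\in\cE\ . \]
It satisfies $\zeta(\Omega)=\beta$. Every $z\in Z(A)$ acts on the Dirac cohomology of every $A$-module as $\zeta(z)$.
\end{thm}

\begin{proof}
If $dy=0$, then Lemma \ref{lem-step} applies to $y$, and the remainder $y'$ is again a cycle. By induction on the degree, $\ker d=Z(\tH)+\im d$.

Suppose $0\neq h=da$ with $h\in Z(\tH)$, and choose $a$ of minimal degree, with symbol $a_0$. If $d_0a_0=0$, then Lemma \ref{lem-step} gives $a'$ of lower degree with $da'=da$. If $d_0a_0\neq0$, then $d_0a_0=h$, which contradicts $\pi d_0=0$. So the sum is direct.

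The cohomology algebra of $(\cE,d)$ is thus $Z(\tH)$, and $\zeta$ sends $z$ to its class. We have $\Omega-\beta=d(D/2)$, so $\zeta(\Omega)=\beta$. Finally, if $Dx=0$, then $(z-\zeta(z))x=Dax$. This vector lies in $\ker D$, because $z$ and $\zeta(z)$ commute with $D$.
\end{proof}

Theorems \ref{thm-exist} and \ref{thm-Vogan} together are Theorem A.

\section{Dirac cohomology as an equivalence of categories}\label{sec-equiv}

We now assume that $\h$ is the Lie algebra of a complex reductive group $K$, that $\Gamma\subset K$ is a subgroup which meets every connected component and acts on $\h$ by conjugation, and that $V$ is a rational $K$-module. For instance, $H$ may be the group algebra of a finite group $K$, or $H=\U(\h)$ for connected $K$.

An \emph{$(A,K)$-module} is an $A$-module whose restriction to $H$ comes from a rational representation of $K$. If $U$ is a rational $K$-module, then $A\ot_HU$ is a projective $(A,K)$-module, isomorphic to $S(V)\ot U$ over $K$. We call such modules \emph{free}. For a real reductive group and $A=\U(\g)\rtimes\CC\Gamma$, the $(A,K)$-modules are the usual $(\g,K)$-modules.

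We fix $c\in\CC$ and let $\cM_c$ be the category of finitely generated $(A,K)$-modules on which $\Omega$ acts by $c$. We write $\Ext_c$ for its $\Ext$-groups. With $\bar A:=A/(\Omega-c)$, the modules $\bar A\ot_HU$ with $\dim U<\infty$ are enough projectives in $\cM_c$. The element $\Omega-c$ acts injectively on free modules, because its symbol does.

\subsection{Factorizations and Dirac induction}\label{sec-fact}

Let $S$ be a simple $\ZZ_2$-graded $C$-module, and let $Q\subset\End(S)$ be the supercentralizer of $C$. If $\dim V$ is even, then $S$ is the spin module and $Q=\CC$. If $\dim V$ is odd, then $S$ is the sum of the two spin modules and $Q$ is a Clifford algebra on one generator. In both cases $\End(S)$ is the super tensor product of $C$ and $Q$. We give $S$ the grading by eigenvalues of $\gamma(\theta)$, so $Q$ has degree $0$.

Put $\bA:=A\ot\End(S)$, and let $\hH\subset\bA$ be generated by $\tH$ and $Q$. Then $D$ supercommutes with $\hH$, and $\beta$ is central in $\hH$. Moreover $\gr\bA=B\ot\hH$, and $\sigma$ identifies $\gr\bA$ with $\bA$ as $\hH$-bimodules.

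Let $\tilde K$ be the pullback to $K$ of the cover $\mathsf{Pin}(V)\to\mathsf O(V)$. We call a $\ZZ_2$-graded $\hH$-module \emph{rational} if the action of $\tH$ comes from a rational representation of $\tilde K$. Rational $\hH$-modules are semisimple, because $\tilde K$, the parity operator and the generator of $Q$ (if any) generate a reductive group. So $\beta$ acts on them diagonalizably.

The functor $P\mapsto P\ot S$ is an equivalence from $\ZZ_2$-graded $A$-modules to $\ZZ_2$-graded $\bA$-modules. Under it, $(A,K)$-modules correspond to the $\bA$-modules which are rational over $\hH$. Indeed, $\tilde K$ acts diagonally on $P\ot S$, and one recovers the action of $K$ on $P$ by dividing by the action on $S$.

\begin{defn}
A \emph{factorization} is a $\ZZ_2$-graded $(A,K)$-module $P=P_0\oplus P_1$ with an odd endomorphism $\delta$ such that $\delta^2=c-\Omega$. A \emph{curved complex} is a rational $\hH$-module $X$ with an odd operator $\partial$ which supercommutes with $\hH$ and satisfies $\partial^2=c-\beta$.

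In both cases the module maps between two objects form a $\ZZ_2$-graded complex, so homotopies and cones are defined as usual. We let $\MF_c$ be the homotopy category of finitely generated free factorizations. We let $\cT_c$ be the category of finite-dimensional rational $\hH$-modules on which $\beta$ acts by $c$, with even maps as morphisms.
\end{defn}

For a curved complex $X$, the $c$-eigenspace of $\beta$ is an ordinary $\ZZ_2$-graded complex. We denote its cohomology by $H(X)$. On the other eigenspaces, $\frac12\partial(c-\beta)^{-1}$ is a contracting homotopy. By semisimplicity, $X$ is homotopy equivalent to $H(X)$ with the zero differential.

\begin{defn}
For a factorization $P$, let $\Res P$ be $P\ot S$ with the operator $\partial:=\delta+D$, and put $H^D(P):=H(\Res P)$. For a curved complex $X$, the \emph{Dirac induction} $\Ind X$ is the factorization with $(\Ind X)\ot S=\bA\ot_\hH X$ and
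\[ \delta(a\ot x):=(-1)^{|a|}(a\ot\partial x-aD\ot x)\ . \]
\end{defn}

On $P\ot S$ the operator $\delta$ supercommutes with $\bA$, so $(\delta+D)^2=c-\beta$ by \eqref{eq-square}. In the other direction, $\delta$ is well defined because $D$ and $\partial$ supercommute with $\hH$, and
\[ \delta^2(1\ot x)=1\ot\partial^2x-D^2\ot x=(c-\Omega)\ot x\ . \]
The factorization $\Ind X$ is free, and it is finitely generated if $\dim X<\infty$. Both functors preserve homotopies, and Frobenius reciprocity is an isomorphism of complexes
\begin{equation}\label{eq-adj} \Hom_A(\Ind X,P)\cong\Hom_\hH(X,\Res P)\ .\end{equation}

A module $M\in\cM_c$ is a purely even factorization with $\delta=0$. On $M\ot S$, the operator $D$ has square zero on the $c$-eigenspace of $\beta$ and is invertible on the others. So $H^D(M)$ is the Dirac cohomology defined earlier. In particular, a short exact sequence in $\cM_c$ gives a six-term exact sequence in Dirac cohomology.

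\begin{lem}\label{lem-unit}
For every curved complex $X$, the unit $X\to\Res\Ind X$ induces an isomorphism $H(X)\cong H^D(\Ind X)$.
\end{lem}

\begin{proof}
We may replace $X$ by $H(X)$, so that $\partial=0$ and $\beta=c$ on $X$. Then $\Res\Ind X=\bA\ot_\hH X$, with the operator $a\ot x\mapsto[D,a]\ot x$. The filtration of $\bA$ induces an $\hH$-stable filtration whose associated graded is $B\ot X$, with the differential $d_0\ot1$. Its quotient by $X$ is acyclic by Lemma \ref{lem-Koszul}, and so is the $c$-eigenspace of $\beta$ in this quotient. The claim follows by induction on the degree of a cycle.
\end{proof}

The next lemma is the standard relation between factorizations and modules (\cite{Ei}).

\begin{lem}\label{lem-coker}
Let $P$ be a finitely generated free factorization and let $M\in\cM_c$ be the cokernel of $\delta\colon P_1\to P_0$. Then
\begin{enumerate}
\item[(a)] $H^D(P)\cong H^D(M)$,
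\item[(b)] $\Ext_c^n(M,M')\cong H^n\Hom_A(P,M')$ for all $M'\in\cM_c$ and $n\geq1$,
\item[(c)] $P$ is contractible if $M$ has finite projective dimension in $\cM_c$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\delta$ is injective, since its square is. So the kernel $P_1\oplus\delta(P_1)$ of $P\to M$ is a contractible factorization. This proves (a), and by projectivity of $P$ it also gives $H^0\Hom_A(P,P)\cong H^0\Hom_A(P,M)$. If $\delta x=(c-\Omega)y$, then $x=\delta y$. Hence the reduction of $P$ modulo $\Omega-c$ unrolls to a $2$-periodic projective resolution of $M$ in $\cM_c$, which proves (b). Therefore $H^0\Hom_A(P,P)\cong\Ext^n_c(M,M)$ for all even $n\geq2$, and (c) follows.
\end{proof}

The projective module $\bar A\ot_HU$ is the cokernel of the contractible factorization with $P_0=P_1=A\ot_HU$ and the maps $c-\Omega$ and $1$. So its Dirac cohomology vanishes.

\subsection{The equivalence}

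It remains to show that every factorization is induced. We will check this on the associated graded, so we need factorizations that respect the filtration.

\begin{defn}
A free factorization $P=A\ot_HU$ is \emph{filtered} if the $\ZZ_2$-graded $K$-module $U$ has a grading by degree, bounded below, such that $\delta$ raises the filtration $F_jP:=\sum_iF_{j-i}A\ot U_i$ by at most $\ell$.
\end{defn}

The algebra $\gr A$ is itself a filtered Hopf--Hecke algebra, with Casimir element $q$, Dirac operator $D_0$ and $\beta=0$. If $P$ is filtered, then $\gr P=S(V)\ot U$ is a free factorization over $\gr A$ for the value $c=0$.

\begin{lem}\label{lem-syzygy}
Let $m:=\dim V$. Every $M\in\cM_c$ has an $m$-th syzygy in $\cM_c$ which is the cokernel of a finitely generated filtered factorization.
\end{lem}

\begin{proof}
Filter $M$ by the spaces $F_jA\cdot U$, where $U$ is a finite-dimensional generating $K$-submodule. Then $\gr M$ is a finitely generated graded $K$-equivariant module over $R:=S(V)/(q)$. Since $K$ is reductive, there is an equivariant graded surjection $R\ot U'\to\gr M$, and it lifts to a filtered map $\bar A\ot_HU'\to M$. This map is surjective on each filtration step. Its kernel, with the induced filtration, has as associated graded the kernel of $R\ot U'\to\gr M$.

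After $m$ such steps we obtain a syzygy $M_m$ such that $\gr M_m$ is an $m$-th syzygy over $R$. The ring $R$ is Cohen--Macaulay of dimension $m-1$. So $\gr M_m$ is zero or has depth $m-1$, and by the Auslander--Buchsbaum formula it has projective dimension at most $1$ over $S(V)$. Lifting an equivariant minimal resolution in the same way gives a sequence
\[ 0\to P_1\xrightarrow{\ \varphi\ }P_0\to M_m\to0 \]
with free modules $P_0,P_1$, which is exact on each filtration step. As $c-\Omega$ kills $M_m$, we have $c-\Omega=\varphi\psi$ on $P_0$, where $\psi\colon P_0\to P_1$ raises the filtration by at most $2\ell$. Since $\varphi$ is injective, also $\psi\varphi=c-\Omega$. Lowering the degrees of the generators of $P_1$ by $\ell$ gives a filtered factorization.
\end{proof}

\begin{lem}\label{lem-fiber}
Let $Y=S(V)\ot U$ be a free factorization over $\gr A$ for $c=0$. If $\Res Y$ is acyclic, then so is the complex $Y/VY\cong U$.
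\end{lem}

\begin{proof}
As a graded left $C$-module, $C$ is a sum of copies of $S$ and $\Pi S$. So $Y\ot C$ is acyclic for $\partial=\delta+D_0$. Identify $C$ with $\Lambda(V)$. Then
\[ \partial=\sum_iv_i\ot\iota(v^i)+\delta+\sum_iv_i\ot\varepsilon(v^i)\ , \]
where the three terms change the exterior degree by $-1$, $0$ and $1$. The first term $\partial_-$ is the Koszul differential. The projection $Y\ot\Lambda(V)\to Y/VY$ is a surjective chain map, and it suffices to show that its kernel is acyclic. Let $x$ be a cycle in the kernel, and let $x_j$ be its component of lowest exterior degree. Then $\partial_-x_j=0$, and $x_j\in VY$ if $j=0$. By exactness of the Koszul complex, $x_j=\partial_-y$ with $y\in Y\ot\Lambda^{j+1}(V)$. Now $x-\partial y$ is a cycle in the kernel with components of exterior degree greater than $j$. After finitely many steps we reach $0$.
\end{proof}

\begin{prop}\label{prop-counit}
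If $P$ is a filtered factorization, then the counit $\Ind\Res P\to P$ is a homotopy equivalence.
\end{prop}

\begin{proof}
The tensor product filtration on $\Res P=P\ot S$ is $\hH$-stable and split by semisimplicity, and $\partial$ raises it by at most $\ell$. Hence $\Ind\Res P$ is a filtered factorization. The counit preserves the filtrations. So its cone $Z=A\ot_HU$ is filtered, once we lower the degrees in $\Ind\Res P$ by $\ell$. Since $\bA\cong\gr\bA$ as $\hH$-bimodules, $\gr Z$ is the cone of the counit of $\gr P$ over $\gr A$.

Apply Lemma \ref{lem-unit} to $\gr A$ and the complex $\Res\gr P$. The composition of the unit with $\Res$ of the counit is the identity, so the latter is a quasi-isomorphism. Thus $\Res\gr Z$ is acyclic. By Lemma \ref{lem-fiber}, $U$ is acyclic for the induced differential $\bar\delta$, which has degree $\ell$. Choose an odd $K$-linear map $s\colon U\to U$ of degree $-\ell$ with $\bar\delta s+s\bar\delta=1$, and extend it $A$-linearly to $Z$.

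For $u\in U_j$ we have $\delta u\in\bar\delta u+A\ot_HU_{<j+\ell}$. Hence $\nu:=1-\delta s-s\delta$ maps $A\ot_HU_{\leq j}$ into $A\ot_HU_{<j}$. The degrees of $U$ are bounded below, so $\nu$ is locally nilpotent. It commutes with $\delta$, because $\delta^2$ is central. Therefore $s(1-\nu)^{-1}$ is a contracting homotopy of $Z$.
\end{proof}

We can now prove Theorem B.

\begin{thm}\label{thm-equiv}
\begin{enumerate}
\item[(a)] The functors $H^D\colon\MF_c\to\cT_c$ and $\Ind\colon\cT_c\to\MF_c$ are mutually inverse equivalences.
\item[(b)] For $M,M'\in\cM_c$, the Dirac cohomology is finite-dimensional, and for all $n>\dim V$,
\[ \Ext_c^n(M,M')\cong\Hom_{\cT_c}\big(H^D(M),\Pi^nH^D(M')\big)\ . \]
\item[(c)] $H^D(M)=0$ if and only if $M$ has finite projective dimension in $\cM_c$. In that case the projective dimension is at most $\dim V$.
\item[(d)] Every object of $\cT_c$ is the Dirac cohomology of a module in $\cM_c$.
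\end{enumerate}
\end{thm}

\begin{proof}
Let $M\in\cM_c$ and $m=\dim V$. Take the syzygy $M_m$ and the filtered factorization $P$ from Lemma \ref{lem-syzygy}, and put $X:=H^D(P)$. Dirac cohomology vanishes on the projectives $\bar A\ot_HU$. So Lemma \ref{lem-coker}(a) and the six-term sequence give $X\cong\Pi^mH^D(M)$.

By Proposition \ref{prop-counit} there is a homotopy equivalence $P\to\Ind X$. As $P$ is finitely generated, this map lands in $\Ind X'$ for a finite-dimensional submodule $X'\subset X$. Applying $H^D$ and Lemma \ref{lem-unit} shows $X'=X$. So $H^D(M)$ is finite-dimensional. For $j\geq1$, Lemma \ref{lem-coker}(b) and \eqref{eq-adj} give
\[ \Ext_c^{m+j}(M,M')\cong\Ext_c^j(M_m,M')\cong H^j\Hom_A(\Ind X,M')\cong\Hom_{\cT_c}\big(X,\Pi^jH^D(M')\big)\ . \]
This proves (b). Part (c) follows from (b), where for one direction we take $M'=M$ and $n$ even.

By \eqref{eq-adj} and Lemma \ref{lem-unit}, $\Ind\colon\cT_c\to\MF_c$ is fully faithful and $H^D\circ\Ind$ is isomorphic to the identity. Let now $P\in\MF_c$ be arbitrary. Then $X:=H^D(P)$ lies in $\cT_c$, by (b) and Lemma \ref{lem-coker}(a). A homotopy equivalence $X\to\Res P$ corresponds to a map $\Ind X\to P$ which is an isomorphism on $H^D$. Its cone lies in $\MF_c$ and has no Dirac cohomology. By (c) and Lemma \ref{lem-coker}, the cone is contractible. This proves (a). For (d), take the cokernel of $\Ind X$.
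\end{proof}

\subsection{Consequences}

\begin{cor}\label{cor-gldim}
The category $\cM_c$ has finite global dimension if and only if $c$ is not an eigenvalue of $\beta$ on a rational $\hH$-module.
\end{cor}

\begin{proof}
Both conditions are equivalent to $\cT_c=0$, by Theorem \ref{thm-equiv}(c) and (d).
\end{proof}

If $K$ is trivial, then $\beta$ is a scalar, and $A/(\Omega-c)$ has infinite global dimension for exactly one value of $c$. For $A=\U(\fsl_2)$ this is a theorem of Stafford (\cite{St}).

Next we compare Dirac cohomology with the groups $\Ext^j_{(A,K)}$ in the category of all $(A,K)$-modules.

\begin{cor}\label{cor-ext}
For $M,M'\in\cM_c$ and $e\in\{0,1\}$,
\[ \dim\Hom_{\cT_c}\big(H^D(M),\Pi^eH^D(M')\big)\leq\sum_{j\equiv e\ (2)}\dim\Ext^j_{(A,K)}(M,M')\ . \]
In particular, if $H^D(M)$ and $H^D(M')$ have a common constituent up to parity, then $\Ext^j_{(A,K)}(M,M')\neq0$ for some $j$. Two simple modules with this property lie in the same block.
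\end{cor}

\begin{proof}
Let $L\to M$ be a resolution by finitely generated free modules. Then $\bar L:=L/(\Omega-c)L$ is a complex of projectives in $\cM_c$, and $\Hom(L,M')=\Hom(\bar L,M')$. The homology of $\bar L$ is $M$ in degrees $0$ and $1$ and zero otherwise. The resulting triangle $M[1]\to\bar L\to M\to M[2]$ gives exact sequences
\[ \Ext_c^{n-2}(M,M')\to\Ext_c^n(M,M')\to\Ext^n_{(A,K)}(M,M')\ . \]
By induction, $\dim\Ext_c^n(M,M')$ is at most the right-hand side of the claimed inequality whenever $n\equiv e$. Now take $n>\dim V$ and apply Theorem \ref{thm-equiv}(b).
\end{proof}

\begin{rem}
For a real reductive group and a finite-dimensional module $M$, the right-hand side is the even or odd part of $H^*(\g,K;M'\ot M^*)$. The comparison of this space with Dirac cohomology in \cite[Ch.~8]{HP2} concerns unitary modules $M'$. The inequality above holds for all $M'\in\cM_c$.
\end{rem}

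For a simple object $\tau$ of $\cT_c$, let $\chi_\tau(z)$ be the scalar by which $\zeta(z)$ acts on $\tau$. By Theorem \ref{thm-Vogan}, a simple module with non-zero Dirac cohomology has one of the central characters $\chi_\tau$. The converse holds under the following condition.
\begin{itemize}
\item[(F)] There are $z_1,\dots,z_r\in Z(A)$ such that every finitely generated $(A,K)$-module on which they act by scalars has finite length.
\end{itemize}
For real reductive groups, (F) is a theorem of Harish-Chandra. It also holds whenever $A$ is a finite module over a finitely generated central subalgebra.

\begin{cor}\label{cor-converse}
Assume (F). Then every simple object $\tau$ of $\cT_c$ occurs, up to parity, in the Dirac cohomology of a simple module in $\cM_c$. This module has central character $\chi_\tau$.
\end{cor}

\begin{proof}
Let $H_\tau(M)$ be the sum of the isotypic components of $H^D(M)$ for $\tau$ and $\Pi\tau$. By Theorem \ref{thm-equiv}(d), there is $M\in\cM_c$ with $H_\tau(M)\neq0$. The element $y:=z_1-\chi_\tau(z_1)$ acts on $H_\tau(M)$ by zero, by Theorem \ref{thm-Vogan}. If $H_\tau$ vanished on both the kernel and the cokernel of $y\colon M\to M$, then the six-term sequences would show that $y$ acts invertibly. So we may replace $M$ by one of these two modules. They are finitely generated, since $\gr M$ is noetherian over $S(V)$. Repeating this for $z_2,\dots,z_r$, we may assume that $M$ has finite length. By the six-term sequence, $H_\tau$ is non-zero on one of its composition factors.
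\end{proof}

\section{Examples}\label{sec-examples}

\subsection{Finite $W$-algebras}

Infinitesimal Cherednik algebras are central reductions of finite $W$-algebras for nilpotent elements of hook type (\cite{LT}, and \cite{Ts} for the orthogonal case). In general the commutators of the generators of a finite $W$-algebra are non-linear polynomials in the generators, so these algebras lie outside the earlier frameworks.

Let $(e,h,f)$ be an $\fsl_2$-triple in a reductive Lie algebra $\g$, and let $K$ be a connected reductive subgroup of its centralizer, with Lie algebra $\kk$. We use the following facts about the finite $W$-algebra $A=\U(\g,e)$ (\cite{Pr1,GG,Pr2}).
\begin{itemize}
\item There is a $K$-stable algebra filtration $(A_{\leq j})$, the Kazhdan filtration, with associated graded $\CC[e+\g^f]=S(\g^e)$. An element of $\g^e$ of $h$-weight $w$ has degree $w+2$.
\item The inclusion $\kk\subset\g^e$ lifts to a Lie algebra map $\kk\to A_{\leq2}$, whose adjoint action is the differential of the action of $K$.
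\item Every homogeneous invariant polynomial on $\g$ restricts on $e+\g^f$ to the symbol of a central element of $A$.
\end{itemize}

Put $H:=\U(\kk)$ and $F_jA:=A_{\leq j}H$. This is an algebra filtration, because $A_{\leq j}$ is stable under $\operatorname{ad}\kk$. Let $V$ be a graded $K$-stable complement of $\kk$ in $\g^e$, and lift it equivariantly to $A$. Then $F_jA$ has a basis consisting of the products of an ordered monomial in $V$ of degree at most $j$ with a PBW monomial in $\kk$. So $\gr^FA=S(V)\rtimes H$, and $A$ is a filtered Hopf--Hecke algebra. The $F$-symbol of an element of $A_{\leq j}$ is obtained from its Kazhdan symbol by setting $\kk=0$, that is, by restricting to $e+(\g^f\cap\kk^\perp)$.

\begin{thm}\label{thm-W}
Let $p\geq2$ and $r\in\{1,p-1\}$. Let $\g$ be a general linear Lie algebra, or let $p$ be odd and $\g$ orthogonal or symplectic. Let $e\in\g$ be a non-zero nilpotent element whose Jordan blocks all have size $p$ or $r$, so that the defining representation is
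\[ (\CC^p\ot U)\oplus(\CC^r\ot U') \]
as an $\fsl_2$-module. Let $\kk:=\g\cap\gl(U')$. Then the invariant $\Tr X^{p+1}$ defines a Casimir element of $\U(\g,e)$. Hence Theorems A and B apply to $\U(\g,e)$ and $K$.
\end{thm}

\begin{proof}
First let $\g$ be general linear. We must show that the expansion of $\Tr(e+x)^{p+1}$ for $x\in\g^f\cap\kk^\perp$ starts with a non-degenerate quadratic form. The constant term is zero. So is the linear term, because $\g^f$ has no elements of weight $-2p$. Up to a positive factor, the quadratic term is
\begin{equation}\label{eq-Hess} \sum_{i+j=p-1}\Tr(e^ixe^jx)\ .\end{equation}

For $s,s'\in\{p,r\}$, the space of $f$-linear maps $\CC^{s'}\to\CC^s$ has a basis of weight vectors $b_w$ of weight $-w$, where
\[ w=|s-s'|,\ |s-s'|+2,\ \dots,\ s+s'-2\ . \]
The space $\g^f$ consists of the sums of terms $b_w\ot X_w$, where $X_w$ is a map between the corresponding multiplicity spaces. Passing to $\kk^\perp$ removes the value $w=0$ for $s=s'=r$. In each case the remaining list is stable under $w\mapsto w':=2(p-1)-w$. By weight considerations, \eqref{eq-Hess} pairs the term $b_w\ot X_w$ for $(s,s')$ only with the term $b'_{w'}\ot X'_{w'}$ for $(s',s)$. The pairing is $\Tr(X_wX'_{w'})$ multiplied by
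\[ \sum_{i+j=p-1}\Tr(e^i\,b_w\,e^j\,b'_{w'})\ . \]

It suffices to show that this number is positive. In the bases of $\CC^s$ and $\CC^{s'}$ obtained by applying powers of $f$ to highest weight vectors $u$ and $u'$, the maps $e$, $b_w$ and $b'_{w'}$ can be taken to have non-negative entries. Now $b'_{w'}u$ is a positive multiple of a basis vector, and $e^j$ with $j=(s'-s+w')/2$ maps it to a positive multiple of $u'$. Likewise $e^ib_wu'$ is a positive multiple of $u$ for $i=(s-s'+w)/2$. Since $i+j=p-1$, one summand has a positive diagonal entry. So \eqref{eq-Hess} is non-degenerate.

An orthogonal or symplectic $\g$ is the fixed algebra of an involution $X\mapsto-X^\dagger$ of the general linear algebra. This involution fixes the triple and preserves $\gl(U')$. For odd $p$ it also preserves $\Tr X^{p+1}$, and hence the form \eqref{eq-Hess}. The two eigenspaces of the involution are then orthogonal, so the form stays non-degenerate on the fixed subspace.
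\end{proof}

\begin{rem}
The theorem covers every non-zero rectangular nilpotent element of a classical Lie algebra. If the blocks have size $m\geq2$, take $p=m+1$ and $U=0$, unless $\g$ is orthogonal or symplectic and $m$ is odd, in which case take $p=m$ and $U'=0$. These $W$-algebras are truncated Yangians and truncated twisted Yangians (\cite{BK,Br}). The case $r=1$, $\dim U=1$ contains the hooks of \cite{LT} in type $A$ and those of \cite{Ts}.
\end{rem}

\subsection{Graded affine Hecke algebras}

Let $\HH$ be the graded affine Hecke algebra of a crystallographic root system spanning $V$, with Weyl group $W$ and arbitrary real parameters. By \cite{BCT}, it is a Hopf--Hecke algebra over $\CC W$ with the Casimir element $\sum_iv_iv^i\in S(V)^W$. It is finite over its center, so (F) holds. Here $\tilde K$ is the spin double cover $\tilde W$.

For a set $J$ of simple roots, a simple module $\varsigma$ of the corresponding semisimple subalgebra, and a complex weight $\nu$ orthogonal to $J$, let $I(J,\varsigma,\nu)$ be the parabolically induced module. Its restriction to $W$ does not depend on $\nu$, the action of $\HH$ is polynomial in $\nu$, and $\Omega$ acts by $\tri{\nu,\nu}$ plus a constant depending on $(J,\varsigma)$. We use two standard facts (\cite{BM,Ev,KR,So}).
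\begin{itemize}
\item A simple module with non-real central character is isomorphic to some $I(J,\varsigma,\nu)$ with $\nu\neq0$.
\item A simple module is the Langlands quotient of a standard module $I(J,\varsigma,\nu)$, and $\Real\nu=0$ exactly if it is tempered. It occurs once, and the other composition factors of the standard module have Langlands parameters with smaller $\|\Real\nu\|$.
\end{itemize}

\begin{thm}\label{thm-hecke}
Every irreducible genuine representation of $\tilde W$ occurs in the Dirac cohomology of a simple tempered $\HH$-module with real central character.
\end{thm}

\begin{proof}
First, $H^D(I(J,\varsigma,\nu))=0$ if $\nu\neq0$ (compare \cite{Ch}). To see this, let $D_t$ be the Dirac operator of $I(J,\varsigma,\nu+t\bar\nu)$. On the fixed subspace where $\beta$ equals the Casimir eigenvalue at $t=0$, we have $D_t^2=2t\|\nu\|^2+O(t^2)$. So the derivative of $D_t$ at $t=0$ is a non-zero multiple of a contracting homotopy for the Dirac operator at $t=0$.

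The given representation occurs in a simple object $\tau$ of some $\cT_c$. By Corollary \ref{cor-converse}, there are simple modules $M$ with $H_\tau(M)\neq0$. They have central character $\chi_\tau$, so there are finitely many. Choose one for which $\|\Real\nu\|$ is minimal. Then $H_\tau$ vanishes on the other composition factors of its standard module $I$, so $H_\tau(I)\cong H_\tau(M)\neq0$. By the first paragraph $\nu=0$, so $M$ is tempered. Its central character is real, again by the first paragraph.
\end{proof}

\begin{rem}
For equal parameters, this follows from the classification in \cite{Ci1} and from \cite{BCT}; see also \cite{CH}. For unequal parameters, the Dirac cohomology of discrete series is studied in \cite{COT}. The proof above is uniform and uses no Springer theory. Since tempered modules are unitary, it shows that the Dirac inequality of \cite{BCT} is attained for every spin representation and all real parameters.
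\end{rem}

\subsection{Hopf--Hecke algebras}

We return to the algebras $A=A_{H,V,\kappa}$ of \cite{Fl,FS}, with $H$ arbitrary. The module $V$ is orthogonal, and the Dirac operator is $D=\sum_iv_i\ot\gamma(v^i)$. We call $V$ \emph{faithful} if the maps $\h\to\so(V)$ and $\Gamma\to\mathsf O(V)$ are injective. Such an algebra need not have a Casimir element, as rational Cherednik algebras at $t\neq0$ show (\cite{Ci2}). The next lemma says that the defect is always a linear operator on $V$.

\begin{lem}\label{lem-J}
Let $V$ be faithful and let $\Omega_0:=\sum_iv_iv^i\in A$. There are $\alpha\in Z(H)$ and an $H$-linear $J\in\so(V)$ such that $[\Omega_0-\alpha,v]=Jv$ for all $v\in V$.
\end{lem}

\begin{proof}
Choose $(v_a)$ orthonormal. Regular functions on $\mathsf O(V)$ act on $H$ by $\phi\cdot h:=\phi(h_{(1)})h_{(2)}$. On $\U(\h)g$, the maximal ideal of $g$ acts locally nilpotently, so the local ring $\cO_g$ acts. Let $G$ be the matrix of coordinate functions and $T:=G-1$. Identifying $V\cdot H$ with $V\ot H$, we have $[h,v]=(Tv)h$.

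Regard $\kappa$ as the skew-symmetric matrix with entries $\kappa(v_a,v_b)\in H$. Then $[\Omega_0,v]=Lv$, where $L:=(1+G)\kappa\in\End(V)\ot H$ is $H$-invariant. Since $\Omega_0$ commutes with $H$, it commutes with $[v,w]$. Taking symbols gives
\begin{equation}\label{eq-LT} (Lv)(Tw)=(Lw)(Tv)\qquad\text{in }S^2(V)\ot H\ .\end{equation}
This holds separately for each component $L_g\in\End(V)\ot\U(\h)g$. We claim that $L_g=T\alpha_g$ for $g\neq1$ and $L_1=T\alpha_1+J$, with $\alpha_g\in\U(\h)g$ and $J\in\so(V)$.

Let $g\neq1$. It suffices to find $w$ with $gw\neq w$ and $L_gw=(Tw)\alpha_g$. Indeed, $Tw$ is then part of a basis of $V\ot\cO_g$, so it can be cancelled from \eqref{eq-LT}. If $g-1$ has rank at least $2$, choose $w,w'$ such that $Tw,Tw'$ are part of a basis. Then \eqref{eq-LT} shows that $Tw$ divides $L_gw$. If $g-1$ has rank $1$, then $g$ is the reflection in a non-isotropic vector $w$. Assume $L_g\neq0$. Invariance of $L$ under $\h$ and a comparison of leading terms, as in Lemma \ref{lem-pin}, show that $g$ centralizes $\h$. Hence $\h w=0$, so $Tw=-2w$ on $\U(\h)g$. Invariance of $L$ under $g$ shows that $L_g$ commutes with $g$ on $V$. So $L_gw\in w\ot H$, as required.

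Let $g=1$, and write $\kappa$ for its component in $\U(\h)$. The matrix $\Theta:=(1+G)^{-1}T$ over $\cO_1$ is skew-symmetric, and \eqref{eq-LT} becomes $(\kappa v)(\Theta w)=(\kappa w)(\Theta v)$. This says that
\[ Y_{abcd}:=\Theta_{ab}\kappa_{cd}-\Theta_{cd}\kappa_{ab} \]
is symmetric in $b,d$. It is also skew-symmetric in $a,b$, so it vanishes. By faithfulness, some entries $\Theta_1,\dots,\Theta_n$ of $\Theta$ are coordinates on the formal group of $\h$. We may identify $\U(\h)$ with a polynomial ring on which they act as the partial derivatives. The corresponding entries of $\kappa$ satisfy $\Theta_i\kappa_j=\Theta_j\kappa_i$, so $\kappa_i=\Theta_i\alpha_1$ for some $\alpha_1\in\U(\h)$. Since $Y=0$, all entries of $\kappa-\Theta\alpha_1$ are killed by all $\Theta_i$, so they are scalars. Multiplying by $1+G$ proves the claim.

Thus $L=T\alpha+J$. Let $H^+$ be the span of the $\U(\h)g$ with $g\neq1$ and the symmetrizations of the $S^k(\h)$ with $k\geq2$. It is a complement of $\CC\oplus\h$ which is stable under the adjoint action. Changing $J$, we may assume $\alpha\in H^+$. If $T\alpha'$ is a scalar matrix, then $\alpha'\in\CC\oplus\h$, by faithfulness. So the pair $(\alpha,J)$ is now unique, and hence $H$-invariant.
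\end{proof}

\begin{thm}\label{thm-all}
Let $A$ be a Hopf--Hecke algebra with a faithful module $V$. There is an algebra map $\zeta\colon Z(A)\to Z(\tH)$ such that every $z\in Z(A)$ acts on the Dirac cohomology of every $A$-module as $\zeta(z)$.
\end{thm}

\begin{proof}
Let $A'$ be obtained from $A$ by adjoining an element $t$ with $[t,\cdot]=[\Omega_0-\alpha,\cdot]$ on $A$. This is a Hopf--Hecke algebra over $H[t]$, where $t$ is primitive and acts on $V$ by $J$. It has the Casimir element $\Omega:=\Omega_0-\alpha-t$. Moreover $A'=A\ot\CC[\Omega]$, so $Z(A)\subset Z(A')$. The pin cover of $H[t]$ is the polynomial ring $\tH[t_\Delta]$. By Remark \ref{rem-unique}, the Dirac operator of $A'$ is $D$. The element
\[ \beta':=\beta+t_\Delta=\Omega_0-\alpha-D^2+\gamma(J) \]
does not involve $t$, so it lies in $Z(\tH)$.

Extend an $A$-module $M$ to $A'$ by letting $\Omega$ act as $0$. Then $\beta$ acts on $H^D(M)$ as $0$, so $t_\Delta$ acts as $\beta'$. Now compose the map $Z(A')\to Z(\tH)[t_\Delta]$ of Theorem \ref{thm-Vogan} with the evaluation $t_\Delta\mapsto\beta'$.
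\end{proof}

Finally, we turn to the classification question of \cite{FS}. Write $h\triangleright v:=h\cdot v-\epsilon(h)v$, where $\epsilon$ is the counit. Following \cite[Sec.~2.1]{FS}, let $K_i$ be the largest subcoalgebra of $H$ whose elements satisfy
\begin{equation}\label{eq-Ki} (h_{(1)}\triangleright w_1)\wedge\dots\wedge(h_{(i+1)}\triangleright w_{i+1})=0\qquad\text{for all }w_1,\dots,w_{i+1}\in V\ .\end{equation}
A Hopf--Hecke algebra is \emph{standard} if $\kappa(x,y)$ is a sum of terms
\[ \omega(x,y)\,h^0\ ,\qquad\big(\omega(h^1_{(1)}\triangleright x,y)+\omega(x,h^1_{(1)}\triangleright y)\big)h^1_{(2)}\ ,\qquad\omega(h^2_{(1)}\triangleright x,h^2_{(2)}\triangleright y)\,h^2_{(3)} \]
with $\omega\in\Lambda^2V^*$ and $h^i\in K_i$.

\begin{prop}\label{prop-nonstandard}
Let $H=\U(\so_3)$, let $V$ be the space of traceless symmetric $3\times3$ matrices, and let $\kappa$ be the commutator. The Barbasch--Sahi algebra $A_{H,V,\kappa}=\U(\fsl_3)$ is not standard.
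\end{prop}

\begin{proof}
It suffices to show that $K_i$ has PBW degree at most $i$ for $i=0,1,2$. Then every standard $\kappa$ takes scalar values, and the commutator does not. Otherwise the subcoalgebra $K_i$ contains an element of degree exactly $i+1$. By \eqref{eq-Ki}, its symbol in $S^{i+1}(\so_3)$ annihilates the minors of size $i+1$ of the matrix $X|_V$, viewed as polynomials in $X\in\so_3$. So we must show that these minors span $S^{i+1}(\so_3^*)$.

This is clear for $i=0$. For $i=1,2$, the module $S^{i+1}(\so_3^*)$ is the sum of two non-isomorphic simple modules, namely the harmonic polynomials and the multiples of the invariant quadratic form. The minors span a submodule. A non-zero nilpotent $X$ has rank $4$ on $V$, so this submodule contains the harmonic summand. Let $X_0\in\so_3$ have the eigenvalues $2,1,0,-1,-2$ on $V$. For $i=1$, the invariant $\Tr\Lambda^2X$ takes the value $-5$ at $X_0$. For $i=2$, let $Y\in\so_3$ act on $\Lambda^3V$ as a derivation. The polynomials $X\mapsto\Tr(Y\circ\Lambda^3X)$ are combinations of minors and depend equivariantly on $Y$, and the value at $X=Y=X_0$ is $-16$. So in both cases the minors also span the second summand.
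\end{proof}

\end{document}
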